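\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\Var{{\rm Var}}
\def\Ent{{\rm Ent}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\ep{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title{SUDAKOV'S THEOREM FOR ARBITRARY TEST FUNCTIONS: \\
A SHARP COMPARISON WITH EMPIRICAL MEASURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60E, 60F}
\keywords{Typical distributions, random projections, empirical processes}

\begin{abstract}
Random $k$-dimensional marginals of an isotropic random vector $X$ in $\R^n$ are compared with empirical measures. For $k\leq\log n$ and every class of test functions, they are, up to an absolute factor, at least as close to the typical distribution as an independent sample of size $n/(1+\Var(|X|))$. The logarithmic range of $k$ is optimal, and the correct order of the sample size is found for spherically supported $X$ and all $k\leq n^{1/5}$. We also obtain the sharp Kolmogorov rate $\sqrt{k/n}$ uniformly over a random subspace, and show that the critical dimension for normal approximation over convex sets is $4\log n/\log\log n$.
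\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X=(X_1,\dots,X_n)$, $n\geq2$, be an isotropic random vector, so that $\E X_iX_j=\delta_{ij}$, and put
$$
\sigma^2=\Var(|X|).
$$
For $\theta\in\S^{n-1}$, let $F_\theta$ be the distribution function of $\langle X,\theta\rangle$. Sudakov \cite{Su} discovered that most of the $F_\theta$ lie near one typical distribution, which is nearly normal when $\sigma$ is small compared with $\sqrt n$. For the Kolmogorov distance $\rho$, the standard normal distribution function $\Phi$ and a uniformly distributed $\theta$, Bobkov, Chistyakov and G\"otze \cite{BCG1} proved that
\begin{equation}
\E_\theta\,\rho(F_\theta,\Phi)\leq c\,(1+\sigma_4)\frac{\log n}{\sqrt n},
\qquad \sigma_4^2=\frac1n\Var(|X|^2)\geq\sigma^2. \tag{1.1}
\end{equation}
In \cite{BCG2} they showed that (1.1) is sharp up to logarithms for several classical orthonormal systems. One of their examples is
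\begin{equation}
\P\{X=\sqrt n\,e_i\}=\frac1n,\qquad 1\leq i\leq n, \tag{1.2}
\end{equation}
where $e_i$ are the coordinate vectors. Here $F_\theta$ is the empirical distribution of $n$ almost independent, almost normal observations.

Sudakov's phenomenon has been studied for many distances, and for marginals of higher dimension. Qualitative results are given in \cite{DF}, \cite{DZ}. There are quantitative ones for half-spaces \cite{NR}, for balls \cite{DHV}, for the bounded-Lipschitz distance \cite{M1} and for transport distances \cite{Re}, each with its own argument. For log-concave $X$, the optimal one-dimensional rate $1/n$ was recently obtained by Hu \cite{Hu} and Klartag \cite{Kl}.

Our purpose is to treat general isotropic vectors and all classes of test functions at once. We show that, up to an absolute factor, nothing can be worse than an empirical measure.

Let $\Theta$ be a random $k\times n$ matrix independent of $X$. In the {\sl spherical model} it consists of the first $k$ rows of a Haar distributed element of $SO(n)$. In the {\sl Gaussian model} it has independent $N(0,1/n)$ entries. Statements about $\Theta$ apply to both models. Denote by $F_\Theta$ the distribution of $\Theta X$ on $\R^k$ for fixed $\Theta$, and by $F=\E F_\Theta$ the typical distribution. Let $Z_1,Z_2,\dots$ be independent with distribution $F$, and put
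$$
\widehat F_N=\frac1N\sum_{i=1}^N\delta_{Z_i},\qquad
\nu h=\int h\,d\nu,\qquad \|\nu\|_\cH=\sup_{h\in\cH}|\nu h|.
$$
Sets are identified with their indicator functions.

\vskip4mm
{\bf Theorem 1.1.} {\sl Let $X$ be isotropic, let $k\leq\log n$, and put $N=\lceil n/(1+\sigma^2)\rceil$. For every countable class $\cH$ of $F$-integrable Borel functions on $\R^k$,
\begin{equation}
\E\,\|F_\Theta-F\|_\cH\leq c\ \E\,\|\widehat F_N-F\|_\cH, \tag{1.3}
\end{equation}
where $c$ is an absolute constant. The same inequality holds for all $k\leq n^{1/5}$ with
\begin{equation}
N=\Big\lceil\frac{n}{\kappa+\sigma^2\kappa^2}\Big\rceil,\qquad
\kappa=\max\Big\{1,\frac{k}{\log n}\Big\}. \tag{1.4}
\end{equation}
}

\vskip2mm
No smoothness or entropy condition is imposed on $\cH$. In the Gaussian model with $|X|=\sqrt n$, the typical distribution is the standard Gaussian measure $\gamma$ on $\R^k$, and in the example (1.2) the measure $F_\Theta$ is exactly the empirical measure $\widehat\gamma_n$ of a Gaussian sample. Hence, in this model, for $k\leq\log n$ and every $\cH$,
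$$
\E\,\|\widehat\gamma_n-\gamma\|_\cH\ \leq\ \sup_X\,\E\,\|F_\Theta-\gamma\|_\cH
\ \leq\ c\ \E\,\|\widehat\gamma_n-\gamma\|_\cH,
$$
where the supremum runs over all isotropic $X$ with $|X|=\sqrt n$. Thus (1.2) is the worst case for all these distances simultaneously.

By (1.3), bounds on expected suprema of empirical processes become randomized central limit theorems. For instance, when $\sigma$ is bounded, one gets:

(i) the rate $\sqrt{v/n}$ for every class of sets in $\R^k$, $k\leq\log n$, of Vapnik--Chervonenkis dimension $v\geq1$;

(ii) the rate $n^{-1/k}$ in the Kantorovich distance for fixed $k\geq3$, by \cite{FG}. The bound of \cite{M1} for the smaller bounded-Lipschitz distance has order $n^{-2/(3k+4)}\log n$.

The loss of sample size for $k>\log n$ in (1.4) cannot be avoided.

\vskip4mm
{\bf Theorem 1.2.} {\sl For infinitely many $n$, there is an isotropic $X$ in $\R^n$ with $|X|=\sqrt n$ and the following property. For every $k\leq n^{1/5}$, some countable class $\cC$ of Borel subsets of $\R^k$ satisfies
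$$
\E\,\|F_\Theta-F\|_\cC\geq\frac12,\qquad
\E\,\|\widehat F_\ell-F\|_\cC\leq\frac{c\,n}{\kappa\,\ell}\quad(1\leq\ell\leq n^2).
$$
}

\vskip2mm
So, for $\sigma=0$ and $k\leq n^{1/5}$, the largest admissible sample size in (1.3) has order $n\min\{1,(\log n)/k\}$. We do not determine it for larger $k$. For half-spaces, however, there is no loss in any dimension.

\vskip4mm
{\bf Theorem 1.3.} {\sl Let $X$ be isotropic, and let $E$ be a uniformly distributed $k$-dimensional subspace of $\R^n$, $1\leq k\leq n$. For every $r\geq0$, with probability at least $1-e^{-r}$,
$$
\sup_{\theta\in\S^{n-1}\cap E}\rho(F_\theta,\Phi)\leq c\,(1+\sigma)\sqrt{\frac{k+r}{n}}.
$$
In the example $(1.2)$, the mean of this supremum is at least $c'\sqrt{k/n}$.
}

\vskip4mm
The case $k=1$ removes the logarithm from (1.1). It also removes the logarithms from the lower bound in Theorem 1.3 of \cite{BCG2}, see Corollary 7.1.

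Our last result applies Theorem 1.1 to the distance
$$
\Delta(\nu,\gamma)=\sup\big\{|\nu(K)-\gamma(K)|:K\subset\R^k\ \text{convex and Borel}\big\}.
$$
Meckes \cite{M1} proved that the critical dimension in the bounded-Lipschitz distance is $2\log n/\log\log n$. For convex sets it is twice as large.

\vskip4mm
{\bf Theorem 1.4.} {\sl Fix $0<\ep<1$ and let $n\to\infty$. If
$$
k\leq(4-\ep)\,\frac{\log n}{\log\log n},
$$
then $\E\,\Delta(F_\Theta,\gamma)\to0$ for every sequence of isotropic random vectors with bounded $\sigma$. If $(4+\ep)\log n/\log\log n\leq k\leq n$, then $\E\,\Delta(F_\Theta,\gamma)\to1$ in the example $(1.2)$.
}

\vskip4mm
The proof of Theorem 1.1 starts from the decomposition theorem for empirical processes of Bednorz and Martynek, which splits $\cH$ into a part governed by chaining and a part without cancellation. The first part is handled by an inequality of Brascamp--Lieb type. That inequality holds for all $k$, so by Theorem 1.2 it cannot suffice for the second part. The main new step is a coupling which embeds a fixed proportion of a sample from $F_\Theta$ into an independent sample from $F$. The remaining sections are:

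\vskip2mm
2. Typical distributions and concentration

3. Bounds on Laplace transforms

4. Conditional distributions

5. Non-negative test functions. Proof of Theorem 1.1

6. Optimality of the sample size. Proof of Theorem 1.2

7. The Kolmogorov distance. Proof of Theorem 1.3

8. Convex sets. Proof of Theorem 1.4

\vskip2mm
The letters $c,c',c_1,\dots$ stand for positive absolute constants, and the value of $c$ may change between occurrences. For a matrix, $|A|$ is the Hilbert--Schmidt norm and $\|A\|$ is the operator norm. We write $x\otimes y=xy^T$.

\section{{\bf Typical Distributions and Concentration}}

\noindent
Put $\xi=X/\sqrt n$ and $G=\sqrt n\,\Theta$, so that $\Theta X=G\xi$. Let $\mu$ be the distribution of $\xi$. Then
\begin{equation}
\int x\otimes x\,d\mu(x)=\frac1n\,I,\qquad
\E\,(|\xi|-1)^2=2\,(1-\E|\xi|)\leq\frac{2\sigma^2}{n}. \tag{2.1}
\end{equation}

Let $\phi_t$ be the density of $N(0,tI_k)$, and $\phi=\phi_1$. Let $\psi_m$ be the density of the first $k$ coordinates of a uniform point of $\sqrt m\,\S^{m-1}$. For a unit vector $u$ and $k<n$, the density of $Gu$ is $\psi_n$ or $\phi$, according to the model. The following estimates are classical.

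\vskip4mm
{\bf Lemma 2.1.} {\sl If $m\geq(k+2)^2$, then $\psi_m\leq(1+ck^2/m)\,\phi$ on $\R^k$, and $\psi_m(z)\geq c'\phi(z)$ for $|z|^4\leq m$.}

\vskip3mm
{\bf Proof.} For $|z|^2<m$ we have $\psi_m(z)/\phi(z)=A\,e^{w(|z|^2)}$, where
$$
A=\Big(\frac2m\Big)^{k/2}\frac{\Gamma(m/2)}{\Gamma((m-k)/2)},\qquad
w(t)=\frac t2+\frac{m-k-2}{2}\log\Big(1-\frac tm\Big).
$$
Since $\log s-1/s\leq(\log\Gamma)'(s)\leq\log s$, we have $-ck^2/m\leq\log A\leq0$. The function $w$ attains its maximum at $t=k+2$, where it is at most $(k+2)^2/(2m)$. Finally, $w(t)\geq-t^2/(2m)$ for $0\leq t\leq m/2$. \qed

\vskip4mm
In both models, the distribution of $G$ on $\R^{kn}$ satisfies a logarithmic Sobolev inequality with an absolute constant (see \cite{M2}, Chapter 5, for $SO(n)$). We use two properties of a mean zero random vector $W$ satisfying such an inequality. First, for smooth $Q$,
\begin{equation}
\E\,(Q(W)-\E Q(W))^4\leq c\ \E\,|\nabla Q(W)|^4. \tag{2.2}
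\end{equation}
This follows from the Poincar\'e inequality applied to $Q$ and to $(Q-\E Q)^2$. Second, Lipschitz functions of $W$ are subgaussian, so Adamczak's form \cite{Ad} of the Hanson--Wright inequality applies: for every matrix $A$ and $t>0$,
\begin{equation}
\P\big\{|\langle AW,W\rangle-\E\langle AW,W\rangle|\geq t\big\}
\leq2\exp\Big\{-c\min\Big(\frac{t^2}{|A|^2},\frac{t}{\|A\|}\Big)\Big\}. \tag{2.3}
\end{equation}

\section{{\bf Bounds on Laplace Transforms}}

\noindent
In this section $1\leq k\leq n$ is arbitrary. Put
$$
d=\frac{n}{16\,(1+\sigma^2)}.
$$
Write $u(x)=x/|x|$, with $u(0)=0$. By (2.1),
\begin{equation}
\Big\|\int u\otimes u\,d\mu\Big\|\leq\frac4n+\P\Big\{|\xi|<\frac12\Big\}
\leq\frac{4+8\sigma^2}{n}\leq\frac1{2d}. \tag{3.1}
\end{equation}

\vskip2mm
{\bf Proposition 3.1.} {\sl For every bounded Borel function $h$ on $\R^k$,
$$
\E\exp\{d\,F_\Theta h\}\leq(Fe^h)^d.
$$
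}

\vskip1mm
For an integer $d$, the right-hand side is the corresponding Laplace transform of $\widehat F_d$. The proposition is a continuous form of the geometric Brascamp--Lieb inequality. We include the semigroup proof, whose method is due to Carlen, Lieb and Loss \cite{CLL} and was extended to $SO(n)$ in \cite{BCLM}.

\vskip3mm
{\bf Proof.} In the spherical model, regard $G$ as a function of $U\in SO(n)$. Let $T_t$ be the heat semigroup for the Hilbert--Schmidt metric, with generator $\mathcal L$. For $t>0$ put
$$
v_x=\log T_t\big(e^{h(Gx)}\big),\qquad V=d\int v_x\,d\mu(x).
$$
The functions $v_x$ are smooth, with bounds uniform in $x$, and satisfy $\partial_tv_x=\mathcal Lv_x+|\nabla v_x|^2$. Integration by parts gives
\begin{equation}
\partial_t\,\E\,e^V=\E\,e^V\Big(d\int|\nabla v_x|^2\,d\mu(x)-|\nabla V|^2\Big). \tag{3.2}
\end{equation}

For a skew-symmetric $A$, let $\partial_A$ be the derivative along $Ue^{sA}$ at $s=0$. Since $T_t$ commutes with right translations, $\partial_Av_x=0$ whenever $Ax=0$. For a general $A$ and $u=u(x)$, the skew-symmetric matrix $A'=Au\otimes u-u\otimes Au$ satisfies $A'x=Ax$ and $|A'|^2=2|Au|^2$. Therefore
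\begin{equation}
|\partial_Av_x|\leq\sqrt2\,|Au(x)|\,|\nabla v_x|. \tag{3.3}
\end{equation}
By Cauchy's inequality and (3.1),
$$
|\partial_AV|^2\leq2d^2\int|Au|^2\,d\mu\int|\nabla v_x|^2\,d\mu
\leq d\,|A|^2\int|\nabla v_x|^2\,d\mu.
$$
Thus (3.2) is non-negative. Letting $t\to0$ and $t\to\infty$, and then using Jensen's inequality, we get
$$
\E\exp\{d\,F_\Theta h\}\leq\exp\Big\{d\int\log\E\,e^{h(Gx)}\,d\mu(x)\Big\}\leq(Fe^h)^d.
$$

In the Gaussian model, use the Ornstein--Uhlenbeck semigroup on $\R^{kn}$. Then $v_x$ depends on $Gx$ only, so (3.3) holds for the derivative in any direction $A\in\R^{k\times n}$. The rest is unchanged. \qed

\vskip4mm
Apply the proposition to $t(h-Fh)$. Comparing the terms of order $t^2$ gives
\begin{equation}
\Var(F_\Theta h)\leq\frac1d\,\Var_F(h). \tag{3.4}
\end{equation}
Moreover, $Fe^{t(h-Fh)}\leq\exp\{t^2\|h\|_2^2\}$ when $2|t|\,\|h\|_\infty\leq1$, the norms being taken with respect to $F$. Markov's inequality then yields the Bernstein-type bound
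\begin{equation}
\P\Big\{|F_\Theta h-Fh|>c\,\Big(\|h\|_2\sqrt{\frac rd}+\|h\|_\infty\,\frac rd\Big)\Big\}
\leq2e^{-r},\qquad r>0. \tag{3.5}
\end{equation}

\section{{\bf Conditional Distributions}}

\noindent
Let $k\leq n^{1/5}$, and let $N$ and $\kappa$ be as in (1.4). In this section we assume that $N$, and hence $n$, exceeds a sufficiently large absolute constant $N_0$. In particular,
$$
N\leq\frac{2n}{\kappa+\sigma^2\kappa^2}\leq32\,d.
$$
Put
$$
L=\max\{k,\log n\},\qquad \ep=\frac1L,\qquad \delta=\frac1{3000\,\kappa}.
$$
Then $L\leq n^{1/5}$, $\ep\leq\delta$ and $e^{\delta L}=n^{1/3000}$. Introduce the shell and the ball
$$
\Omega=\{x\in\R^n:\big||x|^2-1\big|\leq\delta\},\qquad
\cD=\{z\in\R^k:|z|^2\leq12L\}.
$$
By (2.1),
\begin{equation}
\mu(\Omega^c)\leq\P\Big\{\big||\xi|-1\big|>\frac\delta3\Big\}
\leq\frac{18\,\sigma^2}{n\delta^2}\leq\frac cN\leq\frac12. \tag{4.1}
\end{equation}
For an orthogonal projection $P$ in $\R^n$, let
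$$
\Omega_P=\{x\in\Omega:|Px|^2\leq\delta\}.
$$

Suppose that $G$ has been revealed on the range of $P$. We show that, on the event $\xi\in\Omega_P$ and outside a very small exceptional event, the conditional distribution of $G\xi$ is still dominated by a multiple of $F$.

\vskip4mm
{\bf Lemma 4.1.} {\sl There is a Borel function $J=J(P,GP,\xi,G\xi)$ with values in $\{0,1\}$, vanishing unless $\xi\in\Omega_P$, with the following properties. For every fixed orthogonal projection $P$ of rank $j\leq n/2$ and all Borel sets $A\subset\R^k$,
\begin{equation}
\P\{J=1,\ G\xi\in A\mid GP\}\leq c\,F(A), \tag{4.2}
\end{equation}
and
\begin{equation}
\P\{\xi\in\Omega_P,\ J=0\}\leq\frac cn. \tag{4.3}
\end{equation}
}

\vskip1mm
{\bf Proof.} {\sl Step 1: The typical distribution.} Put
$$
p(z)=\int_\Omega\phi_{|x|^2}(z)\,d\mu(x).
$$
For $x\in\Omega$ and $z\in\cD$ we have $\phi_{|x|^2}(z)\geq e^{-9\delta L}\phi(z)$. Together with Lemma 2.1 and (4.1), this gives
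\begin{equation}
F(dz)\geq c\,p(z)\,dz\quad\text{and}\quad p\geq n^{-1/10}\phi\quad\text{on }\cD. \tag{4.4}
\end{equation}
If $Z$ has distribution $\gamma$, then $\E\,e^{|Z|^2/4}=2^{k/2}$. So, again by Lemma 2.1,
\begin{equation}
\P\{\xi\in\Omega,\ G\xi\notin\cD\}\leq c\,\P\{|Z|^2>6L\}\leq c\,e^{-L}\leq\frac cn. \tag{4.5}
\end{equation}

{\sl Step 2: The conditional density.} Write $B=GP$. For $x\in\Omega_P$ put
$$
a^2=|Px|^2\leq\delta,\qquad s^2=|x|^2-a^2\geq1-2\delta,\qquad \tau=(1+\ep)s^2.
$$
Given $B$, the vector $Gx$ is distributed as $Bx+s\,\Sigma^{1/2}W$. In the Gaussian model, $\Sigma=I$ and $W$ has density $\phi$. In the spherical model, invariance under orthogonal transformations of $\ker P$ shows that $W$ has density $\psi_{n-j}$ and
$$
\Sigma=\frac{nI-BB^T}{n-j}=\frac{G(I-P)G^T}{n-j}.
$$
Here $\E\,\Sigma=I$. Applying (2.3) to each entry of $\Sigma$, we get
\begin{equation}
\P\{\|\Sigma-I\|>\ep\}\leq2k^2e^{-cn\ep^2/k^2}\leq2k^2e^{-cn^{1/5}}\leq\frac{c'}n. \tag{4.6}
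\end{equation}

Suppose that $\|\Sigma-I\|\leq\ep$. The density of $N(0,s^2\Sigma)$ is then at most $(\frac{1+\ep}{1-\ep})^{k/2}\phi_\tau\leq c\,\phi_\tau$. By Lemma 2.1,
\begin{equation}
\P\{\xi\in\Omega_P,\ G\xi\in A\mid B\}\leq c\int_AQ(z)\,\phi(z)\,dz, \tag{4.7}
\end{equation}
where
$$
Q(z)=\int_{\Omega_P}K_x(Bx,z)\,d\mu(x),\qquad
K_x(y,z)=\frac{\phi_\tau(z-y)}{\phi(z)}.
$$

{\sl Step 3: Moments of the kernel.} Fix $z\in\cD$ and $x\in\Omega_P$. By Lemma 2.1, the distribution of $Bx$ is at most $c$ times that of $aZ$. Since $|x|^2\leq\tau+a^2\leq(1+\ep)|x|^2$ and $\ep|z|^2\leq12$,
$$
\E\,\phi_\tau(z-Bx)\leq c\,\phi_{\tau+a^2}(z)\leq c_1\,\phi_{|x|^2}(z)
$$
with some $c_1\geq1$. Hence
\begin{equation}
\E\,Q(z)\leq R(z):=c_1\,\frac{p(z)}{\phi(z)},\qquad R(z)\geq n^{-1/10}. \tag{4.8}
\end{equation}
A Gaussian integration gives
$$
\E\,K_x(aZ,z)^8=\tau^{-4k}\Big(1+\frac{8a^2}{\tau}\Big)^{-k/2}
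\exp\Big\{4|z|^2\Big(1-\frac1{\tau+8a^2}\Big)\Big\}.
$$
As $\tau\geq1-2\delta$ and $\tau+8a^2\leq1+11\delta$, this is at most $e^{540\,\delta L}\leq n^{1/5}$. Also, $|\nabla_yK_x|=K_x\,|z-y|/\tau$ and $\E\,|z-Bx|^8\leq cL^4$. By Cauchy's inequality,
\begin{equation}
\E\,|\nabla_yK_x(Bx,z)|^4\leq c\,n^{1/10}L^2\leq c\,n^{1/2}. \tag{4.9}
\end{equation}

{\sl Step 4: Concentration of the density.} Regard $Q(z)$ as a function of $G\in\R^{kn}$. Its derivative in a direction $A\in\R^{k\times n}$ equals
$$
\int_{\Omega_P}\langle\nabla_yK_x(Bx,z),APx\rangle\,d\mu(x).
$$
By isotropy, $\int|APx|^2\,d\mu\leq|A|^2/n$. Therefore
$$
|\nabla_GQ(z)|^2\leq\frac1n\int_{\Omega_P}|\nabla_yK_x(Bx,z)|^2\,d\mu(x).
$$
Now (2.2) and (4.9) give $\E\,(Q(z)-\E Q(z))^4\leq c\,n^{-3/2}$. On the event $Q>2R$ we have $Q\leq2(Q-\E Q)$ and $Q-\E Q>R$, by (4.8). Consequently,
\begin{equation}
\E\,Q(z)1_{\{Q(z)>2R(z)\}}\leq\frac{2\,\E\,(Q(z)-\E Q(z))^4}{R(z)^3}\leq\frac cn,
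\qquad z\in\cD. \tag{4.10}
\end{equation}

Finally, let $J$ be the indicator of the event
$$
\xi\in\Omega_P,\qquad\|\Sigma-I\|\leq\ep,\qquad G\xi\in\cD,\qquad Q(G\xi)\leq2R(G\xi).
$$
By (4.7), the left-hand side of (4.2) is at most $c\int_{A\cap\cD}p(z)\,dz$, so (4.2) follows from (4.4). By (4.7) and (4.10), the probability that the first three conditions hold and the fourth fails is at most $c/n$. Together with (4.5) and (4.6), this proves (4.3). \qed

\section{{\bf Non-negative Test Functions. Proof of Theorem 1.1}}

\noindent
We first compare the uncentered measures.

\vskip4mm
{\bf Proposition 5.1.} {\sl Under the assumptions of Section $4$, for every finite class $\cG$ of non-negative $F$-integrable Borel functions,
$$
\E\max_{g\in\cG}F_\Theta g\leq c\ \E\max_{g\in\cG}\widehat F_Ng.
$$
}

\vskip1mm
The proof uses a standard rejection argument.

\vskip4mm
{\bf Lemma 5.2.} {\sl Let $J_i\in\{0,1\}$ and $Y_i\in\R^k$, $1\leq i\leq m$, be random variables such that $(J_i,J_iY_i)$ is adapted to a filtration $(\cA_i)$. Suppose that, for some $b\geq1$ and all Borel sets $A$,
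$$
\P\{J_i=1,\ Y_i\in A\mid\cA_{i-1}\}\leq b\,F(A).
$$
Then, for $\cG$ as above,
$$
\E\max_{g\in\cG}\sum_{i=1}^mJ_i\,g(Y_i)\leq b\ \E\max_{g\in\cG}\sum_{i=1}^mg(Z_i).
$$
}

\vskip1mm
{\bf Proof.} Let $\eta_i$ be independent Bernoulli variables with mean $1/b$, independent of everything else. The random measure
$$
\alpha_i(A)=\P\{\eta_iJ_i=1,\ Y_i\in A\mid\cA_{i-1}\}
$$
is dominated by $F$. Put $Z_i'=Y_i$ if $\eta_iJ_i=1$. Otherwise draw $Z_i'$ from the normalized measure $F-\alpha_i$, using a new independent uniform variable. Given $\cA_{i-1}$ and all earlier auxiliary variables, $Z_i'$ has distribution $F$. Hence $Z_1',\dots,Z_m'$ are independent with distribution $F$. Since $g\geq0$, we have $\sum\eta_iJ_i\,g(Y_i)\leq\sum g(Z_i')$ for all $g\in\cG$. It remains to apply Jensen's inequality with respect to $(\eta_i)$. \qed

\vskip4mm
{\bf Proof of Proposition 5.1.} Put $m=\lfloor N/48000\rfloor$, so that $cN\leq m\leq\delta n/8$. Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$, independent of $G$. Each $Y_i=G\xi_i$ has distribution $F$, and has conditional distribution $F_\Theta$ given $G$.

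We select vectors that are almost orthogonal to the span of their predecessors, in the spirit of restricted invertibility \cite{BT}. Let $P_0=0$. Call $i$ {\sl accepted} if $\xi_i\in\Omega_{P_{i-1}}$, and let $P_i$ be the orthogonal projection onto the span of the accepted vectors among $\xi_1,\dots,\xi_i$. These projections are independent of $G$.

If $i$ is accepted, then $w=(I-P_{i-1})\xi_i$ satisfies $|w|^2\geq1/2$, and $P_i-P_{i-1}=w\otimes w/|w|^2$. Otherwise $P_i=P_{i-1}$. By (2.1), in the order of symmetric matrices,
$$
\E\,(P_i-P_{i-1})\leq\frac2n\,I,\qquad\text{and so}\qquad \E P_i\leq\frac\delta4\,I.
$$
Thus $\E\,|P_{i-1}x|^2\leq\delta/2$ for $x\in\Omega$, and Markov's inequality gives
\begin{equation}
\P\{x\in\Omega_{P_{i-1}}\}\geq\frac12\qquad\text{for every }x\in\Omega. \tag{5.1}
\end{equation}

Let $J_i=J(P_{i-1},GP_{i-1},\xi_i,Y_i)$, and let $\cA_i$ be generated by $\xi_1,\dots,\xi_i$ and $GP_i$. This is a filtration, since $GP_{i-1}=GP_iP_{i-1}$. For an accepted $i$ we have $Y_i=GP_i\xi_i$, so $(J_i,J_iY_i)$ is adapted. As $(\xi_1,\dots,\xi_{i-1})$ is independent of $(G,\xi_i)$, Lemma 4.1 may be applied conditionally on these vectors. By (4.2), the hypothesis of Lemma 5.2 holds with an absolute constant $b$. By (4.1) and (4.3), the event
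$$
E_i=\{\xi_i\notin\Omega\}\cup\{i\text{ is accepted and }J_i=0\}
$$
has probability at most $c/N$.

Let $g_*\in\cG$ be a maximizer of $F_\Theta g$, chosen as a Borel function of $G$, and put $H=\max_{g\in\cG}g$. Since $G$, $\xi_i$ and $P_{i-1}$ are independent, (5.1) yields
\begin{align*}
\E\,g_*(Y_i)1_{\{i\text{ is accepted}\}}
&=\E\int_\Omega g_*(Gx)\,\P\{x\in\Omega_{P_{i-1}}\}\,d\mu(x)\\
&\geq\frac12\,\E\,g_*(Y_i)1_{\{\xi_i\in\Omega\}}.
\end{align*}
Therefore, for each $i\leq m$,
\begin{equation}
\E\max_{g\in\cG}F_\Theta g=\E\,g_*(Y_i)\leq2\,\E\,J_i\,g_*(Y_i)+2\,\E\,H(Y_i)1_{E_i}. \tag{5.2}
\end{equation}

Put $M=\E\max_{g\in\cG}\sum_{i\leq N}g(Z_i)$. Using $\min\{1,Nq\}\leq2\,(1-(1-q)^N)$ for $0\leq q\leq1$, we get
$$
\E\,H(Y_i)1_{E_i}\leq\int_0^\infty\min\Big\{\frac cN,F\{H>t\}\Big\}\,dt
\leq\frac{c'}N\,\E\max_{l\leq N}H(Z_l)\leq\frac{c'M}{N}.
$$
Average (5.2) over $i\leq m$ and apply Lemma 5.2. This gives
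$$
\E\max_{g\in\cG}F_\Theta g\leq\frac{2bM}{m}+\frac{2c'M}{N}\leq\frac{cM}{N},
$$
which is the assertion. \qed

\vskip4mm
We now recall two known results. For a set $T$ with a distance $\varrho$ and $\alpha=1,2$, Talagrand's functional is
$$
\gamma_\alpha(T,\varrho)=\inf\,\sup_{t\in T}\,\sum_{j\geq0}2^{j/\alpha}\,{\rm diam}\,A_j(t).
$$
The infimum runs over refining sequences of partitions of $T$, starting with $\{T\}$, in which the $j$-th partition has at most $2^{2^j}$ cells. Here $A_j(t)$ is the cell containing $t$. The generic chaining bound (\cite{T}, Theorem 4.5.13) states that, if
$$
\P\big\{|W_s-W_t|>\sqrt r\,\varrho_2(s,t)+r\varrho_1(s,t)\big\}\leq2e^{-r}
$$
for all $r>0$ and all $s,t$ in a finite set $T$, then
\begin{equation}
\E\max_{s,t\in T}|W_s-W_t|\leq c\,\big(\gamma_2(T,\varrho_2)+\gamma_1(T,\varrho_1)\big). \tag{5.3}
\end{equation}

The second result was conjectured by Talagrand. It comes from the work of Bednorz and Martynek \cite{BM}, which builds on \cite{BL}.

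\vskip4mm
{\bf Theorem 5.3} (\cite{T}, Theorem 6.8.3). {\sl Let $\cH\subset L^2(F)$ be a finite class of mean zero functions, and put $S=\E\max_{h\in\cH}|\sum_{i\leq N}h(Z_i)|$. Then $\cH\subset\cH_1+\cH_2$, where $0\in\cH_1$ and
$$
\sqrt N\,\gamma_2(\cH_1,\|\cdot\|_2)+\gamma_1(\cH_1,\|\cdot\|_\infty)
+\E\sup_{h\in\cH_2}\sum_{i\leq N}|h(Z_i)|\leq cS.
$$
}

\vskip1mm
{\bf Proof of Theorem 1.1.} Two applications of Jensen's inequality give
$$
\E\,\|F_\Theta-F\|_\cH\leq\E\,\|\delta_{Z_1}-F\|_\cH\leq N\,\E\,\|\widehat F_N-F\|_\cH.
$$
So we may assume that $N>N_0$. Then $\log n\leq n^{1/5}$, and it suffices to prove the second assertion. By monotone convergence we may take $\cH$ finite. By approximation in $L^1(F)$ and subtraction of constants, we may take its elements bounded and of mean zero.

Apply Theorem 5.3. After discarding unused elements, $\cH_1$ and $\cH_2$ are finite. By (3.5), (5.3) and $d\geq N/32$,
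$$
\E\,\|F_\Theta-F\|_{\cH_1}\leq c\,\Big(\frac{\gamma_2(\cH_1,\|\cdot\|_2)}{\sqrt d}
+\frac{\gamma_1(\cH_1,\|\cdot\|_\infty)}{d}\Big)\leq\frac{c'S}{N}.
$$
Since $F=\E F_\Theta$, Proposition 5.1 gives
$$
\E\,\|F_\Theta-F\|_{\cH_2}\leq2\,\E\max_{h\in\cH_2}F_\Theta|h|\leq\frac{cS}{N}.
$$
As $S/N=\E\,\|\widehat F_N-F\|_\cH$, adding the two bounds proves (1.3). \qed

\section{{\bf Optimality of the Sample Size. Proof of Theorem 1.2}}

\noindent
The example is an equiangular system. For large $k$, its projection remembers the signs of the inner products, and only a small part of an independent sample can imitate them.

Let $q\equiv1\pmod4$ be a large prime and $n=(q+1)/2$. Paley's construction \cite{Pa} gives a symmetric $2n\times2n$ matrix $C=(c_{ij})$ with zero diagonal, other entries $\pm1$, and $C^2=qI$. The matrix $I+C/\sqrt q$ is twice a projection of rank $n$. It is therefore the Gram matrix of unit vectors $u_1,\dots,u_{2n}\in\R^n$ with $\sum u_i\otimes u_i=2I$. Let $\xi$ be uniformly distributed on these vectors. Then $X=\sqrt n\,\xi$ is isotropic.

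Put $s=\lceil bn/\kappa\rceil$, where $b>2$ is a large absolute constant, and
$$
t=\frac{ks(s-1)}{2\sqrt q}.
$$
For a set $\Lambda\subset\{1,\dots,2n\}$ of cardinality $s$ and points $y_i\in\R^k$, define
$$
S_\Lambda(y)=\sum_{i,j\in\Lambda}c_{ij}\langle y_i,y_j\rangle.
$$
Let $T$ be the open set of all $y\in(\R^k)^{2n}$ such that $S_\Lambda(y)>t$ for every such $\Lambda$. We claim that each of the following events has probability at least $1-n^{-2}$:

\vskip1mm
(a) $(Gu_1,\dots,Gu_{2n})\in T$;

(b) $S_\Lambda((Z_{\pi(i)})_{i\in\Lambda})\leq t$ for every $\Lambda$ and every injection $\pi:\Lambda\to\{1,\dots,n^2\}$.
\vskip1mm

If $s>2n$, both conditions are empty. Otherwise $\kappa>1$, so $ks/n\geq b\log n$. Since $\E\langle Gu_i,Gu_j\rangle=kc_{ij}/\sqrt q$ for $i\neq j$, the variable $S_\Lambda((Gu_i)_i)$ has mean $2t$. It is a quadratic form in $G$ whose matrix has Hilbert--Schmidt norm at most $2s\sqrt k$ and operator norm at most $2\sqrt q$. The form in (b) has mean zero and obeys the same norm bounds. The vector $(Z_{\pi(i)})_{i\in\Lambda}$ satisfies a logarithmic Sobolev inequality by tensorization. By (2.3), either form deviates from its mean by $t$ or more with probability at most
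$$
2e^{-cks^2/n}\leq2n^{-cbs}.
$$
There are at most $(2n^3)^s$ pairs $(\Lambda,\pi)$, so the claim follows for large $b$.

Choose $\eta>0$ so that every closed ball of radius $\eta$ has $F$-measure at most $n^{-6}$. With probability at least $1-n^{-2}$,

\vskip1mm
(c) the points $Z_1,\dots,Z_{n^2}$ are at mutual distances greater than $\eta$.
\vskip1mm

Let $\cC$ consist of all unions $B_1\cup\dots\cup B_{2n}$ of non-empty boxes in $\R^k$ with rational vertices and diameters at most $\eta$, such that $B_1\times\dots\times B_{2n}\subset T$. Every $A\in\cC$ has $F(A)\leq2n^{-5}$. Under (a), some $A\in\cC$ has $F_\Theta(A)=1$, because $T$ is open. This proves the first inequality of the theorem.

Under (b) and (c), no $A\in\cC$ contains $s$ of the points $Z_1,\dots,Z_{n^2}$. Indeed, by (c) they would lie in $s$ different boxes, and the definition of $T$ would contradict (b). Hence, for $\ell\leq n^2$,
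$$
\E\,\|\widehat F_\ell-F\|_\cC\leq\frac s\ell+\frac4{n^2}\leq\frac{c\,n}{\kappa\,\ell},
$$
which is the second inequality. \qed

\section{{\bf The Kolmogorov Distance. Proof of Theorem 1.3}}

\noindent
Write $\overline F(x)=\E_\theta F_\theta(x)$. By inequality (2.1) of \cite{BCG2},
\begin{equation}
|\overline F(x)-\Phi(x)|\leq\frac{c\,(1+\sigma^2)}{n\,(1+x^2)}
\leq\frac{c}{d\,(1+x^2)}. \tag{7.1}
\end{equation}

\vskip2mm
{\bf Proof of Theorem 1.3.} Put $\eta=\sqrt{(k+r)/d}$. We may assume that $\eta\leq1/4$. Realize $E$ as the row space of $\Theta$ in the spherical model. The map $v\mapsto\theta=\Theta^Tv$ is an isometry of $\S^{k-1}$ onto $\S^{n-1}\cap E$. For the half-space $A=\{z:\langle z,v\rangle\leq x\}$ we have
$$
F_\Theta(A)=F_\theta(x),\qquad F(A)=\overline F(x).
$$
Let $\cC_0$ consist of those half-spaces for which $v$ belongs to a fixed minimal $\eta^{3/2}$-net of $\S^{k-1}$ and $\Phi(x)$ is a multiple of $\eta$. It has at most $\eta^{-ck}$ elements.

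Half-spaces in $\R^k$ have Vapnik--Chervonenkis dimension $k+1$. By Dudley's entropy bound \cite{Du}, for each $j\geq1$ they admit a $2^{-j}$-net in $L^2(F)$ with at most $e^{ckj}$ elements. Let $j_0$ be the least integer with $2^{-j_0}\leq\eta$. For $A\in\cC_0$ put $A_0=\emptyset$ and $A_{j_0}=A$. For $0<j<j_0$, let $A_j$ be an element of the $j$-th net nearest to $A$.

The differences $1_{A_j}-1_{A_{j-1}}$ are bounded by $1$ in absolute value and have $L^2(F)$-norm at most $3\cdot2^{-j}$. For each $j\leq j_0$ there are at most $e^{ckj}$ of them. Apply (3.5) to all these differences, with $c_1(k+r)j$ in place of $r$ and a large $c_1$. With probability at least $1-e^{-r}$,
$$
\|F_\Theta-F\|_{\cC_0}\leq c\sum_{j=1}^{j_0}\big(2^{-j}\sqrt j\,\eta+j\eta^2\big)\leq c'\eta.
$$
On this event, (7.1) and monotonicity in $x$ give $\rho(F_{\theta'},\Phi)\leq c\eta$ for all $\theta'$ in an $\eta^{3/2}$-net of $\S^{n-1}\cap E$. If $|\theta-\theta'|\leq\eta^{3/2}$, then isotropy and Chebyshev's inequality give
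$$
F_{\theta'}(x-\eta)-\eta\leq F_\theta(x)\leq F_{\theta'}(x+\eta)+\eta.
$$
Since $\Phi$ is Lipschitz, the upper bound follows.

For the example (1.2), realize $E$ as the row space of a standard Gaussian matrix with columns $g_1,\dots,g_n\in\R^k$. Take $\theta\in\S^{n-1}\cap E$ to be a positive multiple of the vector with coordinates $\langle g_i,g_1+\dots+g_n\rangle$. Then $F_\theta(0)$ is the proportion of non-positive coordinates. Conditioning on $g_1$, we find
$$
\E\,F_\theta(0)=\E\,\Phi\Big(-\frac{|g_1|}{\sqrt{n-1}}\Big)\leq\frac12-c'\sqrt{\frac kn}.
$$
This gives the lower bound. \qed

\vskip4mm
Let $\omega^2(F_\theta,\Phi)=\int(F_\theta(x)-\Phi(x))^2\,dx$. The next statement is a form of Theorem 1.3 of \cite{BCG2} with no logarithmic factor and no boundedness assumption on $|X|$.

\vskip4mm
{\bf Corollary 7.1.} {\sl If $X$ is isotropic and $\E_\theta\,\omega^2(F_\theta,\Phi)\geq D/n$ with $D>0$, then
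$$
\frac{c'D^4}{(1+\sigma)^7\sqrt n}\leq\E_\theta\,\rho(F_\theta,\Phi)\leq\frac{c\,(1+\sigma)}{\sqrt n}.
$$
}

\vskip1mm
{\bf Proof.} Write $\rho=\rho(F_\theta,\Phi)$. Theorem 1.3 with $k=1$ gives $\E_\theta\,\rho^3\leq c\,(1+\sigma)^3n^{-3/2}$, and hence the upper bound. By (3.4), Chebyshev's inequality and (7.1), we have $\E_\theta(F_\theta(x)-\Phi(x))^2\leq c/(d\,x^2)$. So, for all $T>0$,
$$
\frac Dn\leq2T\,\E_\theta\,\rho^2+\frac{c}{d\,T}.
$$
Optimizing over $T$ gives $\E_\theta\,\rho^2\geq c\,d\,D^2/n^2$. As in \cite{BCG2}, we conclude with the inequality $\E_\theta\,\rho\geq(\E_\theta\,\rho^2)^2/\E_\theta\,\rho^3$. \qed

\vskip4mm
The hypothesis is verified in Sections 13--14 of \cite{BCG2} for the trigonometric, cosine, Chebyshev and Walsh systems. For all of them, $\E_\theta\,\rho(F_\theta,\Phi)$ is therefore exactly of order $n^{-1/2}$.

\section{{\bf Convex Sets. Proof of Theorem 1.4}}

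\noindent
The measure $\gamma$ vanishes on boundaries of convex sets. By approximation from inside and outside, the supremum defining $\Delta(\nu,\gamma)$ may therefore be restricted to the countable class of polytopes with rational vertices. Theorem 1.1 will thus reduce the problem to Gaussian samples, which we treat by smoothing.

For a closed convex set $K$, let $K^\eta$ be its $\eta$-neighborhood, and let $K^{-\eta}$ be the set of centers of balls of radius $\eta$ contained in $K$. Ball's bound \cite{Ba} on the Gaussian perimeter of convex sets gives (cf. \cite{Be})
\begin{equation}
\gamma(K^\eta\setminus K^{-\eta})\leq c\,k^{1/4}\eta. \tag{8.1}
\end{equation}
If $Y$ has distribution $\nu$ and $Z$ is an independent standard normal vector, let $\nu_t$ be the distribution of $e^{-t}Y+\sqrt{1-e^{-2t}}\,Z$. Denote by $\Ent$ the relative entropy with respect to $\gamma$.

\vskip4mm
{\bf Lemma 8.1.} {\sl For every finitely supported probability measure $\nu$ on $\R^k$ and $0<t\leq1$,
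$$
\Delta(\nu,\gamma)\leq c\,\Big(\sqrt{\Ent(\nu_{t/2})}+(t\sqrt k)^{1/3}\Big).
$$
}

\vskip1mm
{\bf Proof.} We may assume that both terms in the parentheses are at most $1$. Put $a=e^{-t}$, $s^2=1-a^2\leq2t$ and $V=aY+sZ$. By Pinsker's inequality and the monotonicity of entropy in $t$, the distributions of $aV$ and $V/a$ are within
$$
\beta=c\,\Big(\sqrt{\Ent(\nu_{t/2})}+t\sqrt k\Big)
$$
of $\gamma$ in total variation. Fix a polytope $K$ and $\eta>0$.

For $y\notin K$, choose a unit vector $w(y)$ with $\langle x-y,w(y)\rangle\leq0$ for all $x\in K$. If $Y\notin K$ and $V/a\in K^{-\eta}$, then $\frac sa\langle Z,w(Y)\rangle\leq-\eta$. This has probability at most $ct/\eta^2$. Hence
\begin{equation}
\nu(K)\geq\gamma(K^{-\eta})-\beta-\frac{ct}{\eta^2}. \tag{8.2}
\end{equation}

For the opposite bound, assume that $\alpha=\nu(K)>0$ and let $\nu'=\nu(\,\cdot\mid K)$. Conditioning on a two-valued variable raises relative entropy on average by at most $\log2$. So
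$$
\alpha\,\Ent(\nu'_{t/2})\leq\Ent(\nu_{t/2})+\log2\leq2.
$$
Let $f$ be the density of $\nu'_t$ with respect to $\gamma$. Along the Ornstein--Uhlenbeck semigroup, the relative Fisher information equals minus the derivative of the entropy and is non-increasing (\cite{BGL}, Chapter 5). Consequently,
\begin{equation}
\alpha\int|\nabla\log f|^2\,d\nu'_t\leq\frac{2\alpha}{t}\,\Ent(\nu'_{t/2})\leq\frac4t. \tag{8.3}
\end{equation}
Differentiating the Gaussian convolution gives
$$
\E\,(Y\mid V=v,\ Y\in K)=av+\frac{s^2}{a}\,\nabla\log f(v).
$$
By convexity this point lies in $K$, so ${\rm dist}(av,K)\leq\frac{s^2}{a}|\nabla\log f(v)|$. By (8.3), $\P\{Y\in K,\ aV\notin K^\eta\}\leq ct/\eta^2$, and therefore
\begin{equation}
\nu(K)\leq\gamma(K^\eta)+\beta+\frac{ct}{\eta^2}. \tag{8.4}
\end{equation}
It remains to combine (8.1), (8.2) and (8.4) with $\eta^3=tk^{-1/4}$. \qed

\vskip4mm
The next estimate is the soft covering argument of information theory (cf. \cite{HK}).

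\vskip4mm
{\bf Lemma 8.2.} {\sl If $\nu=\widehat\gamma_N$ and $0<t\leq1$, then
$\E\,\Ent(\nu_{t/2})\leq(8/t)^{k/4}N^{-1/2}$.}

\vskip3mm
{\bf Proof.} Let $Y_1,\dots,Y_N$ be the sample, and put $a=e^{-t/2}$, $s^2=1-a^2\geq t/2$. The density of $\nu_{t/2}$ with respect to $\gamma$ is
$$
f(v)=\frac1N\sum_{i=1}^N\frac{\phi_{s^2}(v-aY_i)}{\phi(v)}.
$$
Each ratio has mean $1$ and is at most $s^{-k}e^{|v|^2/2}$. By symmetry, $\E\,\Ent(\nu_{t/2})=\E\log f(V)$, where $V=aY_1+sZ$ is standard normal and independent of $Y_2,\dots,Y_N$. Apply Jensen's inequality in these variables, and then $\log(1+x)\leq\sqrt x$. This gives
$$
\E\log f(V)\leq\E\log\Big(1+\frac{e^{|V|^2/2}}{Ns^k}\Big)
\leq\frac{2^{k/2}}{\sqrt{Ns^k}}\leq\frac{(8/t)^{k/4}}{\sqrt N},
$$
as required. \qed

\vskip4mm
{\bf Proof of Theorem 1.4.} In the first assertion, $k\leq\log n$ for large $n$, and $N=\lceil n/(1+\sigma^2)\rceil$ has order $n$. The total variation distance between $N(0,r^2I_k)$ and $\gamma$ is at most $c\sqrt k\,|r-1|$ for $r\geq0$. By Lemma 2.1 and (2.1),
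$$
\|F-\gamma\|_{\rm TV}\leq c\,\Big(\frac{k^2}{n}+\sigma\sqrt{\frac kn}\,\Big)\to0.
$$
Apply Theorem 1.1 to the rational polytopes, and couple each $Z_i$ maximally with a standard normal vector. We obtain
$$
\E\,\Delta(F_\Theta,\gamma)\leq c\,\|F-\gamma\|_{\rm TV}+c\ \E\,\Delta(\widehat\gamma_N,\gamma).
$$
Choose $t=8N^{-(2-\ep/4)/k}$. The assumption on $k$ gives
$$
t\sqrt k\leq8\,(\log n)^{\frac12-\frac{2-\ep/4}{4-\ep}+o(1)}\to0,
$$
while the bound of Lemma 8.2 equals $N^{-\ep/16}$. By Lemma 8.1, $\E\,\Delta(\widehat\gamma_N,\gamma)\to0$.

For the second assertion we adapt the volume argument of \cite{M1}. In the example (1.2), $F_\Theta$ is uniform on the points $y_i=Ge_i$, which satisfy $\E\,|y_i|^2=k$ and $\Var(|y_i|^2)\leq2k$. Put $b=\log k$, and let $K$ be the convex hull of those $y_i$ for which $|y_i|^2\leq k+b\sqrt k$. By Chebyshev's inequality, $\E\,F_\Theta(K)\geq1-2/b^2\to1$.

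Let $z\in K$ and $|z|^2\geq k-b\sqrt k$. Some vertex $y_i$ of $K$ satisfies $\langle y_i,z\rangle\geq|z|^2$, and then
$$
|y_i-z|^2\leq|y_i|^2-|z|^2\leq2b\sqrt k.
$$
A ball of radius $R$ has $\gamma$-measure at most $(eR^2/k)^{k/2}$. Hence
$$
\gamma(K)\leq\frac2{b^2}+n\,\Big(\frac{2eb}{\sqrt k}\Big)^{k/2}
=\frac2{b^2}+n\,k^{-(1/4-o(1))\,k}.
$$
This tends to zero, since $k\log k\geq(4+\ep-o(1))\log n$. Therefore $\E\,\Delta(F_\Theta,\gamma)\to1$. \qed

\end{document}
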